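\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathcal K}
\newcommand{\II}{\mathcal I}
\newcommand{\vp}{\varphi}
\newcommand{\hp}{\hat\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\bff}{\mathbf f}
\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\bW}{\mathbf W}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\intO}{\int_\Omega}
\newcommand{\intS}{\int_\Sigma}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\norm}[1]{\lVert #1\rVert}
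\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Uniqueness, regularity and global existence for a Cahn--Hilliard--Brinkman model with singular potentials and source terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Cahn--Hilliard--Brinkman tumour model in two and three dimensions, with the double obstacle or the logarithmic potential, variable viscosities and solution-dependent source terms. Ebenbeck and Lam proved that weak solutions exist under pointwise conditions on the sources. We replace these conditions by one integral inequality at each pure phase, and admit every initial datum of finite energy. For Lipschitz coefficients we prove that the weak solution is unique and is strong for positive times, and that there is a global attractor. If one of the two inequalities is strictly reversed, some solutions cease to exist in finite time. The uniqueness proof needs no separation from the pure phases. It rests on a mass correction of the difference of two solutions that preserves the monotonicity of the singular term.
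\end{abstract}

\section{Introduction}
Phase field models of tumour growth couple a Cahn--Hilliard equation to a nutrient and to a flow. Since cells proliferate and die, they do not conserve mass. Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with boundary $\Sigma$ and outer normal $\bn$. We study the Cahn--Hilliard--Brinkman (CHB) system
\begin{subequations}\label{CHB}
\begin{align}
\dv\bv&=\Gamma_\bv(\vp,\sigma),\\
-\dv\mathbf T(\bv,p)+\nu\bv&=(\mu+\chi\sigma)\nabla\vp,\\
\partial_t\vp+\dv(\vp\bv)-\Delta\mu&=\Gamma_\vp(\vp,\sigma),\\
\mu&=\psi'(\vp)-\Delta\vp-\chi\sigma,\\
0&=\Delta\sigma-h(\vp)\sigma
\end{align}
\end{subequations}
in $\Omega\times(0,T)$, where $\mathbf T(\bv,p)=2\eta(\vp)\bD\bv+(\lambda(\vp)\dv\bv-p)\mathbf I$ and $\bD\bv$ is the symmetric part of $\nabla\bv$. The boundary and initial conditions are
\begin{equation}\label{BIC}
\partial_\bn\vp=\partial_\bn\mu=0,\quad \partial_\bn\sigma=K(1-\sigma),\quad \mathbf T(\bv,p)\bn=\mathbf 0\quad\text{on }\Sigma,\qquad \vp(0)=\vp_0 .
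\end{equation}
The phase field $\vp$ equals $1$ in the tumour and $-1$ in healthy tissue. The other unknowns are the chemical potential $\mu$, the nutrient $\sigma$, the velocity $\bv$ and the pressure $p$. We refer to \cite{GLSS} for the modelling and to \cite{EG1,EG2} for smooth potentials $\psi$. To enforce $|\vp|\le1$ one uses the double obstacle or the logarithmic potential, which are given on $[-1,1]$ by
\begin{align*}
\psi_{\rm do}(r)&=\tfrac12(1-r^2),\\
\psi_{\log}(r)&=\tfrac\theta2\big((1+r)\log(1+r)+(1-r)\log(1-r)\big)+\tfrac{\theta_c}2(1-r^2),\qquad 0<\theta<\theta_c,
\end{align*}
and equal $+\infty$ elsewhere.

Ebenbeck and Lam \cite[Thm.~1]{EL}, building on \cite{GLS}, proved the existence of global weak solutions for both potentials. They take $\Gamma_\bv=b_\bv(\vp)\sigma+f_\bv(\vp)$ and $\Gamma_\vp=b_\vp(\vp)\sigma+f_\vp(\vp)$ with
\begin{equation}\label{ELcond}
b_\bv,b_\vp\ge0,\qquad b_\bv(\pm1)=b_\vp(\pm1)=0,\qquad f_\vp(1)-f_\bv(1)<0<f_\vp(-1)+f_\bv(-1),
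\end{equation}
and for $\psi_{\log}$ they also prescribe how fast $b_\vp$ vanishes at $\pm1$. Their theorem gives neither uniqueness nor strong solutions, and its estimates depend on $T$. Weak existence was later proved for a CHB model with general sources and a Dirichlet condition for $\mu$ \cite{CGSS}, and for a model with a Keller--Segel type nutrient equation \cite{Sch}. Pure phase initial data were treated, for Cahn--Hilliard equations with reaction terms, in \cite{GSS}.

Less is known about uniqueness. Without sources and nutrient, Conti and Giorgini \cite{CG} proved uniqueness and strong solvability in three dimensions for $\psi_{\log}$ and variable viscosity. With a nonlinear or space-dependent source, uniqueness is known for related models with $\psi_{\log}$ in two dimensions \cite{BCFG,GLRS,Lam}, where one can control $\psi_{\log}''(\vp)$ or separate $\vp$ from $\pm1$. Such control is not known for weak solutions in three dimensions, and it is not available for $\psi_{\rm do}$. The obstruction, recently stressed again in \cite[Sec.~1]{LRS}, is that two solutions need not have the same mean value. The classical argument \cite{BE} then produces the product of the means of $\mu_1-\mu_2$ and $\vp_1-\vp_2$, for which the usual bounds are only linear in $\vp_1-\vp_2$.

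We remove this obstruction and improve \cite[Thm.~1]{EL} in three ways, for both potentials and for $d=2,3$.
\begin{itemize}
\item For Lipschitz coefficients, weak solutions are unique. Away from the two constant states $\pm1$ they depend Lipschitz continuously on the initial data. To our knowledge this is new for $d=3$, and for $\psi_{\rm do}$, even when flow and nutrient are absent.
\item Global existence needs only two scalar inequalities, which cannot be reversed.
\item Solutions become strong instantly, with bounds independent of time and of the initial datum.
\end{itemize}
The main new idea is to estimate, instead of $\vp_1-\vp_2$, the function
\[
u=\vp_1-\vp_2-k(t)(1-\vp_1\vp_2),
\]
where $k(t)$ is chosen so that $u$ has mean zero. The singular term, tested with $u$, still has a sign (Lemma~\ref{lem:key}). For $\psi_{\log}$ this follows from the addition formula for $\tanh$. We also need a trace bound for $\psi_{\log}'(\vp)$ (Lemma~\ref{lem:major}), because $\bv\cdot\bn$ does not vanish on $\Sigma$. One borderline case of global existence remains undecided, see Remark~\ref{rem:open}.

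Section~\ref{sec:main} contains preliminaries and the three theorems. They are proved in Sections~\ref{sec:wp}, \ref{sec:max} and~\ref{sec:reg}.

\section{Main results}\label{sec:main}
\subsection{Notation and preliminaries}
Function spaces are taken over $\Omega$ unless otherwise indicated, and bold letters denote spaces of vector fields. We write $\norm{\cdot}_r$ for the $L^r$-norm, $\norm{\cdot}=\norm{\cdot}_2$, $(f,g)=\intO fg$ and $f_\Omega=|\Omega|^{-1}\intO f$. We set $H^2_n=\{f\in H^2:\partial_\bn f=0\}$ and
\[
\KK=\{f\in H^1:|f|\le1\text{ a.e.}\},\qquad
\KK_R=\{f\in\KK:\norm f_{H^1}\le R,\ |f_\Omega|\le1-1/R\}\quad(R\ge1).
\]
The union of the $\KK_R$ is $\KK$ without the two constants $\pm1$. The following assumptions hold throughout.
\begin{itemize}
\item[(A1)] $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain of class $C^3$, and $\nu,K>0$, $\chi\ge0$.
\item[(A2)] The functions $\eta>0$ and $\lambda,h\ge0$ are continuous on $[-1,1]$, and $\Gamma_\bv,\Gamma_\vp$ are continuous on $[-1,1]\times[0,1]$.
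\item[(A3)] $\psi=\psi_{\rm do}$ or $\psi=\psi_{\log}$.
\end{itemize}
The letter $C$ denotes constants depending only on these data, and subscripts indicate further dependence. We write $\psi(r)=j(r)+\frac\Theta2(1-r^2)$ and $\beta=\partial j$. For $\psi_{\rm do}$, $\Theta=1$ and $j$ is the indicator function of $[-1,1]$. For $\psi_{\log}$, $\Theta=\theta_c$ and $\beta=\theta\artanh$. The net source is
\[
S(r,s):=\Gamma_\vp(r,s)-r\Gamma_\bv(r,s).
\]
We use the embeddings $H^1\subset L^6$, $H^1\to L^4(\Sigma)$, $W^{1,1}\to L^1(\Sigma)$ and the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\norm{\nabla f}_{4/3}^2\le C\norm f_1\norm f_{H^2},\qquad
\norm{\nabla f}_{2r}^2\le C\norm f_\infty\norm f_{W^{2,r}}\quad(r=2,6).
\end{equation}
In the next two lemmas, $\vp,\vp_1,\vp_2:\Omega\to[-1,1]$ are measurable.

\begin{lem}\label{lem:nut}
The problem $\Delta\sigma=h(\vp)\sigma$, $\partial_\bn\sigma=K(1-\sigma)$ has a unique weak solution $\sigma_\vp$, and
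\[
0\le\sigma_\vp\le1,\qquad \norm{\sigma_\vp}_{H^2}\le C,\qquad \norm{\sigma_{\vp_1}-\sigma_{\vp_2}}\le C\norm{h(\vp_1)-h(\vp_2)}_1 .
\]
\end{lem}
\begin{proof}
All but the last claim follow from the Lax--Milgram theorem, the maximum principle and elliptic regularity. Let $\hat\sigma=\sigma_{\vp_1}-\sigma_{\vp_2}$ and solve $-\Delta y+h(\vp_1)y=\hat\sigma$, $\partial_\bn y+Ky=0$. Then $\norm y_\infty\le C\norm y_{H^2}\le C\norm{\hat\sigma}$ and $\norm{\hat\sigma}^2=((h(\vp_2)-h(\vp_1))\sigma_{\vp_2},y)$.
\end{proof}

\begin{lem}\label{lem:Brink}
{\rm(i)} For $\bff\in(\bH^1)^*$ and $g\in L^2$ there is a unique $(\bv,\pi)\in\bH^1\times L^2$ with
\begin{equation}\label{Brink}
\dv\bv=g,\qquad \intO2\eta(\vp)\bD\bv:\bD\bPhi+\nu\bv\cdot\bPhi-\pi\dv\bPhi=\langle\bff,\bPhi\rangle\quad\forall\bPhi\in\bH^1,
\end{equation}
and $\norm\bv_{\bH^1}+\norm\pi\le C(\norm\bff_{(\bH^1)^*}+\norm g)$.

{\rm(ii)} If $\eta\equiv1$, $r\in\{\frac32,2,6\}$, $\bff\in\mathbf L^r$ and $g\in W^{1,r}$, then
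\[
\norm\bv_{\bW^{2,r}}+\norm\pi_{W^{1,r}}\le C(\norm\bff_r+\norm g_{W^{1,r}}).
\]
\end{lem}
Part (i) is standard saddle point theory, since Korn's inequality holds and $\dv:\bH^1\to L^2$ is onto. Part (ii) is \cite[Lem.~6.1]{EL}, which rests on \cite{SS}.

\subsection{Global well-posedness}
\begin{defn}\label{def:weak}
A quintuple $(\vp,\mu,\sigma,\bv,p)$ is a weak solution of \eqref{CHB}--\eqref{BIC} on $[0,T]$ if the following hold, with $\omega:=\mu+\chi\sigma$ and $\pi:=p-\lambda(\vp)\dv\bv$.
\begin{itemize}
\item[(a)] $\vp\in H^1(0,T;(H^1)^*)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^2_n)$, $|\vp|\le1$ and $\vp(0)=\vp_0$. Moreover $\mu\in L^2(0,T;H^1)$, $\sigma\in L^\infty(0,T;H^2)$, $\bv\in L^2(0,T;\bH^1)$ and $p\in L^2(0,T;L^2)$.
\item[(b)] For a.e.\ $t$ we have $\sigma=\sigma_\vp$, the pair $(\bv,\pi)$ solves \eqref{Brink} with $\bff=\omega\nabla\vp$ and $g=\Gamma_\bv(\vp,\sigma)$, and
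\begin{equation}\label{CH1}
\langle\partial_t\vp,\zeta\rangle+(\nabla\mu,\nabla\zeta)=(S(\vp,\sigma)-\bv\cdot\nabla\vp,\zeta)\qquad\forall\zeta\in H^1 .
\end{equation}
\item[(c)] Almost everywhere in $\Omega\times(0,T)$,
\begin{equation}\label{CH2}
-\Delta\vp+\xi=f:=\omega+\Theta\vp\qquad\text{with }\xi\in\beta(\vp).
\end{equation}
\end{itemize}
A weak solution on $[0,T_*)$ is one on every $[0,T]$ with $T<T_*$.
\end{defn}
This is equivalent to \cite[Def.~2.1]{EL}, where (c) is written as a variational inequality for $\psi_{\rm do}$. For $\kappa\in\{-1,1\}$ let $\sigma_\kappa$ be the nutrient belonging to $\vp\equiv\kappa$, and put
\[
\alpha_\kappa:=-\frac{\kappa}{|\Omega|}\intO S(\kappa,\sigma_\kappa).
\]
This is the speed at which the mean of $\vp$ leaves the pure phase $\kappa$. We use two further assumptions, but only where stated.
\begin{itemize}
\item[(B)] $\alpha_1>0$ and $\alpha_{-1}>0$.
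\item[(L)] $\eta,\lambda,h,\Gamma_\bv,\Gamma_\vp$ are Lipschitz continuous.
\end{itemize}

\begin{thm}\label{thm:wp}
Assume {\rm(B)}. For every $\vp_0\in\KK$ there is a weak solution on $[0,\infty)$. It satisfies $0\le\sigma\le1$ and $\vp\in C^0([0,\infty);H^1)$. The energy $E=\intO\frac12|\nabla\vp|^2+\psi(\vp)$ is locally absolutely continuous, and
\begin{equation}\label{energy}
E'+\intO|\nabla\mu|^2+2\eta(\vp)|\bD\bv|^2+\nu|\bv|^2=\intO S\omega-\chi\nabla\mu\cdot\nabla\sigma+\pi\Gamma_\bv .
\end{equation}
If also {\rm(L)} holds, the weak solution is unique on every $[0,T]$. Moreover, for initial data in $\KK_R$,
\begin{equation}\label{cd}
\norm{\vp_1-\vp_2}_{C^0([0,T];(H^1)^*)\cap L^2(0,T;H^1)}\le C_{R,T}\norm{\vp_1(0)-\vp_2(0)}_{(H^1)^*}.
\end{equation}
\end{thm}

\begin{rem}
Under \eqref{ELcond} we have $\alpha_1=f_\bv(1)-f_\vp(1)>0$ and $\alpha_{-1}=f_\vp(-1)+f_\bv(-1)>0$. Expressing $\intO\pi\Gamma_\bv$ through \eqref{Brink}, with a test field of divergence $\Gamma_\bv$, turns \eqref{energy} into the energy inequality of \cite{EL}, now with equality. So the existence part of Theorem~\ref{thm:wp} contains \cite[Thm.~1]{EL}.

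Continuity of the coefficients is not enough for uniqueness. If $h=\Gamma_\bv=0$ and $\Gamma_\vp=|\vp|^{1/2}-2\vp$, then (B) holds, and there are many spatially constant solutions with $\vp_0=0$.
\end{rem}

\subsection{General source terms}
We call the phase $\kappa$ \emph{neutral} if $\alpha_\kappa=0$ and $\Gamma_\bv(\kappa,\sigma_\kappa)\equiv0$.

\begin{thm}\label{thm:max}
Assume {\rm(L)} and let $\vp_0\in\KK\setminus\{-1,1\}$. There are $T_*\in(0,\infty]$ and a weak solution on $[0,T_*)$ with $|\vp_\Omega|<1$ such that the following hold.
\begin{itemize}
\item[\rm(i)] Every weak solution with datum $\vp_0$ agrees with it on their common time interval.
\item[\rm(ii)] If $T_*<\infty$, then $\vp(t)\to\kappa$ in $L^1$ as $t\uparrow T_*$, for a phase $\kappa$ that has $\alpha_\kappa\le0$ and is not neutral. In particular, $T_*=\infty$ if each phase is neutral or has $\alpha_\kappa>0$.
\item[\rm(iii)] Let $\alpha_\kappa<0$ and $\norm{\vp_0}_{H^1}\le R$. If $1-\kappa(\vp_0)_\Omega$ is small enough, depending on $R$, then $T_*\le C_R(1-\kappa(\vp_0)_\Omega)$, and no weak solution exists on $[0,T]$ for any $T>T_*$.
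\end{itemize}
\end{thm}

\begin{ex}
As in \cite{EL,GLSS}, let $\Gamma_\bv=(\bar\rho_2^{-1}-\bar\rho_1^{-1})\Gamma$ and $\Gamma_\vp=(\bar\rho_2^{-1}+\bar\rho_1^{-1})\Gamma$ with densities $\bar\rho_i>0$. Let $\mathcal P,\mathcal A>0$ be the proliferation and apoptosis rates, and let $\eta,\lambda,h$ be Lipschitz. The choice $\Gamma=\mathcal P(1-\vp^2)\sigma-\mathcal A\vp$ of \cite{EL} satisfies (B) and (L).

The linear kinetics $\Gamma=\frac12(1+\vp)(\mathcal P\sigma-\mathcal A)$ of \cite{GLSS} violates \eqref{ELcond}. Here the healthy phase is neutral and $\alpha_1=2\bar\rho_1^{-1}(\mathcal A-\mathcal P(\sigma_1)_\Omega)$. If $\mathcal P(\sigma_1)_\Omega<\mathcal A$, every $\vp_0\in\KK\setminus\{-1,1\}$ has a unique global solution. If $\mathcal P(\sigma_1)_\Omega>\mathcal A$, some tumours fill $\Omega$ in finite time, and the solution cannot be continued.
\end{ex}

\begin{rem}\label{rem:open}
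Theorem~\ref{thm:max} does not decide whether a phase with $\alpha_\kappa=0$ and $\Gamma_\bv(\kappa,\sigma_\kappa)\not\equiv0$ can be reached in finite time.
\end{rem}

\subsection{Strong solutions and long-time behaviour}
\begin{thm}\label{thm:reg}
Assume {\rm(L)}. A weak solution with $|\vp_\Omega|<1$ on $(0,T]$ satisfies, on $J=(\tau,T)$ for every $\tau\in(0,T)$,
\begin{equation}\label{reg}
\begin{gathered}
\vp\in L^\infty(J;W^{2,6}),\quad \partial_t\vp\in L^\infty(J;(H^1)^*)\cap L^2(J;H^1),\quad \xi\in L^\infty(J;L^6),\\
\mu\in L^\infty(J;H^1)\cap L^2(J;H^3),\quad \bv\in L^\infty(J;\bW^{2,6}),\quad p\in L^\infty(J;W^{1,6}).
\end{gathered}
\end{equation}
If also {\rm(B)} holds, these norms on $J=(t,t+1)$ are bounded by $C_\tau$ for all $t\ge\tau>0$ and all $\vp_0\in\KK$. The solution semigroup $\mathcal T(t)$ on $\KK$ then has a global attractor $\mathfrak A$. That is, $\mathfrak A$ is compact in $H^1$, $\mathcal T(t)\mathfrak A=\mathfrak A$, and
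\[
\sup_{\vp_0\in\KK}\operatorname{dist}_{H^1}(\mathcal T(t)\vp_0,\mathfrak A)\to0\qquad\text{as }t\to\infty .
\]
\end{thm}

\section{Proof of Theorem \ref{thm:wp} -- Existence and uniqueness}\label{sec:wp}
For a weak solution we define, as functions of time,
\[
M=1+\norm{\nabla\mu},\qquad \Lambda=1+\norm\mu_{H^1},\qquad \delta=1-|\vp_\Omega|,\qquad w=1-\kappa\vp,
\]
where $\kappa=1$ if $\vp_\Omega\ge0$ and $\kappa=-1$ otherwise. Then $0\le w\le2$ and $w_\Omega=\delta$, so $\norm w_r\le C\delta^{1/r}$. We also put $\II=\intO\beta'(\vp)|\nabla\vp|^2$ for $\psi_{\log}$, and $\II=0$ for $\psi_{\rm do}$.

\subsection{Estimates at a fixed time}
The test functions in the next lemma are classical, see \cite{GGW,KNP,MZ}. The point here is the dependence on $\delta$.

\begin{lem}\label{lem:static}
Every weak solution satisfies, for a.e.\ $t$,
\begin{gather}
\norm{\nabla\vp}^2\le C\delta^{5/6}M,\qquad \delta^{1/6}\Lambda\le CM,\qquad \norm{\Delta\vp}^2+\II\le CM\norm{\nabla\vp},\label{s1}\\
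\norm{\omega\nabla\vp}_{6/5}\le C\delta^{1/2}M^{3/2},\qquad
\norm{\bv\cdot\nabla\vp}_1\le C\norm{\Gamma_\bv}(\delta M)^{1/2}+C\delta M^2 .\label{s2}
\end{gather}
\end{lem}
\begin{proof}
If $\delta=0$, then $\vp$ is constant and there is nothing to prove. Let $\delta>0$. Testing \eqref{CH2} with $\vp-\vp_\Omega=-\kappa(w-\delta)$ gives
\begin{equation}\label{s3}
\norm{\nabla\vp}^2+(\xi,\vp-\vp_\Omega)\le\norm{\omega-\omega_\Omega}_6\norm w_{6/5}+\Theta\norm w^2\le C\delta^{5/6}M .
\end{equation}
The second term on the left is nonnegative by monotonicity, which proves the first bound. With $r_\pm=\vp_\Omega\pm\delta/2$, the inequalities $(\xi-\beta(r_\pm),\vp-r_\pm)\ge0$ yield
\begin{equation}\label{mean}
|\xi_\Omega|\le\frac2{\delta|\Omega|}(\xi,\vp-\vp_\Omega)+\max_\pm|\beta(r_\pm)| .
\end{equation}
Since $|\beta(r_\pm)|\le C\log(4/\delta)$ and $|\mu_\Omega-\xi_\Omega|\le C$, the second bound follows from \eqref{s3}.

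Next, $-(\xi,\Delta\vp)=\II$. For $\psi_{\log}$ this follows by truncating $\beta$, integrating by parts, and using dominated and monotone convergence. For $\psi_{\rm do}$, both $\nabla\vp$ and $\Delta\vp$ vanish a.e.\ on $\{|\vp|=1\}$, so that
\begin{equation}\label{obst}
\xi\Delta\vp=0,\qquad\xi\nabla\vp=0,\qquad|\xi|\le|f| .
\end{equation}
Hence $\norm{\Delta\vp}^2+\II=(\nabla f,\nabla\vp)\le CM\norm{\nabla\vp}$, and \eqref{s1} is proved.

By \eqref{s1} and elliptic regularity, $X:=\norm w_{H^2}+\II^{1/2}\le C\delta^{5/24}M^{3/4}$. With \eqref{GN} we get
\begin{align*}
\norm{\nabla\vp}_{4/3}&\le C(\delta X)^{1/2}\le C(\delta M)^{1/2},\\
\norm{\Delta\vp\nabla\vp}_{6/5}&\le CX\norm{\nabla\vp}_3\le CX^{3/2}\norm{\nabla\vp}^{1/2}\le C\delta^{25/48}M^{11/8}.
\end{align*}
For $\psi_{\log}$ we have $|\beta|\le C(\beta')^{1/8}$, so H\"older's inequality gives
\[
\norm{\xi\nabla\vp}_{4/3}\le C\II^{1/8}\norm{\nabla\vp}_{4/3}^{3/4}\le C\delta^{3/8}X^{5/8}\le C\delta^{97/192}M^{15/32}.
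\]
As $\omega=-\Delta\vp+\xi-\Theta\vp$ and $\delta\le1\le M$, the first bound in \eqref{s2} follows. Lemma~\ref{lem:Brink} then gives $\norm\bv_4\le C(\norm{\Gamma_\bv}+\delta^{1/2}M^{3/2})$. Multiplying by $\norm{\nabla\vp}_{4/3}$ proves the second.
\end{proof}

\subsection{Estimates for the energy and the mean value}
\begin{lem}\label{lem:ode}
For every weak solution, $E$ is absolutely continuous, \eqref{energy} holds, and $\vp\in C^0([0,T];H^1)$. For every $\eps>0$ and a.e.\ $t$,
\begin{align}
|\delta'-\alpha_\kappa|&\le\eps+C_\eps\delta M^2,\label{D}\\
E'+\tfrac12M^2&\le C(1+|S_\Omega|^2\delta^{-1/3})\qquad\text{if }\delta>0.\label{E}
\end{align}
If {\rm(B)} or {\rm(L)} holds, there is a function $G\in C^0([-1,1])$, locally Lipschitz in $(-1,1)$ and independent of the solution, such that
\begin{equation}\label{Estar}
(E+G(\vp_\Omega))'+\tfrac14M^2\le C\qquad\text{a.e.\ on }\{\delta>0\}.
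\end{equation}
\end{lem}
\begin{proof}
The functional $\mathcal J(\zeta)=\intO\frac12|\nabla\zeta|^2+j(\zeta)$, set to $+\infty$ outside $\KK$, is convex and lower semicontinuous on the Hilbert space $(H^1)^*$. By \eqref{CH2}, $f\in L^2(0,T;H^1)$ is a subgradient of $\mathcal J$ at $\vp$ for a.e.\ $t$. The chain rule \cite[Lem.~3.3]{Bre} therefore shows that $\mathcal J(\vp)$ is absolutely continuous with derivative $\langle\partial_t\vp,f\rangle$. Thus $E'=\langle\partial_t\vp,\omega\rangle$. Taking $\zeta=\omega$ in \eqref{CH1} and $\bPhi=\bv$ in \eqref{Brink} gives \eqref{energy}. The function $\vp$ is continuous in $L^2$ and weakly continuous in $H^1$. Hence $\intO\psi(\vp)$ is continuous, so is $\norm{\nabla\vp}$, and $\vp\in C^0([0,T];H^1)$.

By Lemmas~\ref{lem:Brink} and~\ref{lem:static}, $\norm\pi\le CM^{3/2}$ and $(S,\omega)\le CM+C|S_\Omega|\delta^{-1/6}M$. So \eqref{E} follows from \eqref{energy} and Young's inequality.

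Taking $\zeta=1$ in \eqref{CH1} gives
\begin{equation}\label{mass}
\delta'=-\kappa\vp_\Omega'=-\kappa S_\Omega+\kappa(\bv\cdot\nabla\vp)_\Omega\qquad\text{a.e.}
\end{equation}
By Lemma~\ref{lem:nut}, the map $\vp\mapsto S(\vp,\sigma_\vp)_\Omega$ is bounded and $L^1$-continuous. Since $\norm{\vp-\kappa}_1=|\Omega|\delta$, we obtain $|\kappa S_\Omega+\alpha_\kappa|\le\eps/2+C_\eps\delta$. Together with \eqref{s2} this proves \eqref{D}. Under (L), Lemma~\ref{lem:nut} gives more precisely
\begin{equation}\label{Slip}
|\kappa S_\Omega+\alpha_\kappa|\le C\delta,\qquad \norm{\Gamma_\bv(\vp,\sigma)-\Gamma_\bv(\kappa,\sigma_\kappa)}\le C\delta^{1/2}.
\end{equation}

We define $G$ separately on the two halves of $[-1,1]$. If $\alpha_\kappa=0$, then (L) holds and the right-hand side of \eqref{E} is bounded by \eqref{Slip}. We take $G=0$ on that half. If $\alpha_\kappa\ne0$, then \eqref{D} with $\eps=|\alpha_\kappa|/2$ gives $1\le2\delta'/\alpha_\kappa+C_1\delta M^2$. The right-hand side of \eqref{E} is then at most
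\[
C_0\delta^{-1/3}\le3C_0\alpha_\kappa^{-1}(\delta^{2/3})'+C_0C_1\delta^{2/3}M^2 .
\]
Fix $\delta_0\in(0,1)$ with $C_0C_1\delta_0^{2/3}\le\frac14$ and put $G(\vp_\Omega)=3C_0\alpha_\kappa^{-1}(\delta_0^{2/3}-\delta^{2/3})_+$. This gives \eqref{Estar} on $\{0<\delta<\delta_0\}$. On $\{\delta\ge\delta_0\}$ it follows directly from \eqref{E}.
\end{proof}

We record two consequences. If (B) or (L) holds and $\delta>0$ on $(s,t)$, then \eqref{Estar} gives
\begin{equation}\label{F}
\norm{\vp(t)}_{H^1}^2+\int_s^tM^2\le C\big(1+t-s+\norm{\vp(s)}_{H^1}^2\big).
\end{equation}
If (B) holds and $\alpha=\min(\alpha_1,\alpha_{-1})$, then \eqref{D} gives $\delta'\ge\alpha/2-C\delta M^2$, so that
\begin{equation}\label{G}
\delta(t)\ge\Big(\delta(s)+\frac\alpha2(t-s)\Big)\exp\Big(-C\int_s^tM^2\Big).
\end{equation}
In particular, under (B) every weak solution has $\delta(t)>0$ for $t>0$.

\begin{lem}\label{lem:pure}
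Assume {\rm(B)}. Let $\vp_0\equiv\pm(1-s)$ with $s\in[0,1]$, and let $T\le1$. Every weak solution on $[0,T]$ satisfies
\[
\frac{t+s}C\le\delta(t)\le C(t+s),\quad \norm{\nabla\vp(t)}^2+\int_0^tM^2\le C(t+s)^{2/3},\quad \int_0^T\frac{M^2\,\mathrm dt}{(t+s)^{1/2}}\le C .
\]
\end{lem}
\begin{proof}
By \eqref{F}, $\int_0^TM^2\le C$. The bounds on $\delta$ then follow from \eqref{G}, \eqref{D} and Gronwall's lemma. Since $\psi$ is even and $\frac23$-H\"older continuous on $[-1,1]$, we have $\norm{\psi(\vp)-\psi(1)}_1\le C\delta^{2/3}$. Integrating \eqref{E} now gives the second claim. The third follows from the second by summing over the intervals $2^{-m}<t+s\le2^{1-m}$, $m\ge0$.
\end{proof}

\subsection{Existence of solutions}\label{sec:ex}
\begin{prop}\label{prop:loc}
For each $R\ge1$ there is $T_R>0$ such that every $\vp_0\in\KK_R$ admits a weak solution on $[0,T_R]$ with $\delta\ge1/(2R)$.
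\end{prop}
\begin{proof}
\emph{Approximation.} Extend $\eta,\lambda,h,\Gamma_\bv$ and $S$ to $\vp\in\R$ by composing with the projection onto $[-1,1]$. Let $\beta_\eps=j_\eps'$ be the Yosida approximation of $\beta$. Then $0\le j_\eps\le j$, and $|\beta_\eps|\le|\beta|$ on $(-1,1)$. Let $\Pi_n$ be the orthogonal projection onto the span $V_n$ of the first $n$ Neumann eigenfunctions, which contains the constants. For $\vp\in V_n$ define
\[
f=-\Delta\vp+\Pi_n\beta_\eps(\vp),\qquad\omega=f-\Theta\vp,\qquad\sigma=\sigma_\vp,\qquad\mu=\omega-\chi\sigma,
\]
and define $(\bv,\pi)$ as in Definition~\ref{def:weak}(b). These objects depend continuously on $\vp$. By Peano's theorem, \eqref{CH1} for $\zeta\in V_n$, with $\vp(0)=\Pi_n\vp_0$, has a local solution.

\emph{Uniform estimates.} Put $y=1+\intO\frac12|\nabla\vp|^2+j_\eps(\vp)$. Then $y(0)\le C_R$ for $n\ge n(\eps)$. We work on an interval where $\delta\ge1/(2R)$. There $\norm{\nabla f}\le CMy^{1/2}$ and
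\[
(\beta_\eps(\vp),\vp-\vp_\Omega)\le(f,\vp-\vp_\Omega)\le CMy .
\]
Inequality \eqref{mean} also holds for $\beta_\eps$, and so it bounds $f_\Omega$. We obtain in turn
\[
\norm f_{H^1}+\norm\omega_{H^1}\le C_RMy,\quad \norm\bv_{\bH^1}+\norm\pi\le C_RMy^{3/2},\quad \norm{\partial_t\vp}_{(H^1)^*}\le C_RMy^2 .
\]
Testing \eqref{CH1} with $f$ and using $-(\omega\nabla\vp,\bv)\le(\pi,\Gamma_\bv)$ gives
\[
y'\le-(\nabla\mu,\nabla f)+(S,f)+(\pi,\Gamma_\bv)-\Theta(\vp\nabla\vp,\bv)\le-M^2+C_RMy^{5/2}.
\]
Thus $y'+\frac12M^2\le C_Ry^5$ and $|\vp_\Omega'|\le C_RMy^2$. By a continuity argument, the solution exists and satisfies $\delta\ge1/(2R)$ on an interval $[0,T_R]$ independent of $n$ and $\eps$, and $\sup y+\int M^2\le C_R$ there. Moreover $\norm{\Delta\vp}^2\le(\nabla f,\nabla\vp)$. So the approximations are bounded in all the spaces of Definition~\ref{def:weak}(a), and $\Pi_n\beta_\eps(\vp)=f+\Delta\vp$ is bounded in $L^2(0,T_R;L^2)$.

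\emph{Passing to the limit.} We let $n\to\infty$ and then $\eps\to0$, along subsequences. In each step all unknowns converge weakly. By the Aubin--Lions lemma, $\vp$ also converges strongly in $C^0([0,T_R];L^2)\cap L^2(0,T_R;H^1)$. By Lemma~\ref{lem:nut}, $\sigma$ converges strongly in $L^2(0,T_R;L^2)$. Hence all coefficients and sources converge boundedly a.e. The products $\omega\nabla\vp$ and $\bv\cdot\nabla\vp$ are bounded in $L^2(0,T_R;L^{3/2})$, and their weak limits are identified by the strong convergence of $\nabla\vp$. The first limit gives $f+\Delta\vp=\beta_\eps(\vp)$, because $\beta_\eps$ is Lipschitz. The second gives $\xi\in\beta(\vp)$, by the weak--strong closedness of maximal monotone graphs. In particular $|\vp|\le1$, so the extensions play no role in the limit.
\end{proof}

Let $\vp_0\in\KK\setminus\{-1,1\}$. We apply Proposition~\ref{prop:loc} repeatedly, each time with the least admissible integer $R$. This yields a weak solution on some $[0,T_*)$ with $\delta>0$ and
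\begin{equation}\label{alt}
T_*<\infty\quad\Longrightarrow\quad\{\vp(t):t<T_*\}\text{ is contained in no }\KK_R .
\end{equation}
Under (B), \eqref{F} and \eqref{G} show that $T_*=\infty$.

For $\vp_0\equiv\pm1$ we use the solutions with data $\pm(1-s)$, $s\downarrow0$. By Lemma~\ref{lem:pure} and \eqref{s1},
\[
\int_0^1\Lambda^2\le C\int_0^1(t+s)^{-1/3}M^2\,\mathrm dt\le C .
\]
Together with \eqref{s1}, Lemma~\ref{lem:Brink} and \eqref{CH1}, this bounds them on $[0,1]$ in the spaces of Definition~\ref{def:weak}(a). The above limit procedure gives a weak solution on $[0,1]$. It extends to $[0,\infty)$ because $\delta(1)>0$. This proves the existence part of Theorem~\ref{thm:wp}.

\subsection{Estimates for the flow}
In the rest of this section (L) is assumed. The next lemma uses a standard device of potential theory, the least superharmonic majorant.

\begin{lem}\label{lem:major}
Let $\psi=\psi_{\log}$, and let $\vp\in H^2_n$ solve $-\Delta\vp+\beta(\vp)=f\in H^1$. Then there is $F\ge0$ with $\norm F_{H^1}\le\norm f_{H^1}$ such that $|\beta(\vp)|\le F+1$ a.e.\ in $\Omega$ and a.e.\ on $\Sigma$.
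\end{lem}
\begin{proof}
Let $F$ minimise the $H^1$-norm subject to $F\ge|f|$. Then $\norm F_{H^1}\le\norm f_{H^1}$, and $(\nabla F,\nabla\zeta)+(F,\zeta)\ge0$ for $0\le\zeta\in H^1$. The function $b(s)=\tanh(s/\theta)$ is the inverse of $\beta$. It is concave for $s\ge0$, so $0\le sb'(s)\le b(s)\le1$ there. Put $\bar\vp=b(F+1)$. For $0\le\zeta\in H^1\cap L^\infty$,
\begin{align*}
(\nabla\bar\vp,\nabla\zeta)&=\big(\nabla F,\nabla(b'(F+1)\zeta)\big)-\intO b''(F+1)|\nabla F|^2\zeta\\
&\ge-\intO Fb'(F+1)\zeta\ge-\intO\zeta .
\end{align*}
Hence $(\nabla\bar\vp,\nabla\zeta)+(\beta(\bar\vp),\zeta)\ge(F,\zeta)\ge(f,\zeta)$. Subtract this from the equation for $\vp$ and take $\zeta=(\vp-\bar\vp)_+$. The strict monotonicity of $\beta$ gives $\vp\le\bar\vp$. The same argument applies to $-\vp$. The resulting inequality $|\vp|\le b(F+1)$ holds between $H^1$-functions and therefore passes to traces.
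\end{proof}

\begin{lem}\label{lem:flow}
If a weak solution satisfies $\norm{\vp(t)}_{H^1}\le R$ for all $t$, then for a.e.\ $t$
\begin{equation}\label{flow}
\norm\xi_6+\norm\vp_{W^{2,6}}+\norm\bv_{\bW^{1,3}}\le C_R\Lambda,\qquad \norm\bv_{\bH^1}+\norm\pi\le C_R\Lambda^{5/8}.
\end{equation}
For two such solutions,
\begin{equation}\label{vdiff}
\norm{\bv_1-\bv_2}_{\bH^1}\le C_R(\Lambda_1+\Lambda_2)\norm{\vp_1-\vp_2}_{H^1}.
\end{equation}
\end{lem}
\begin{proof}
The bound on $\xi$ follows from Lemma~\ref{lem:major} or \eqref{obst}, and the one on $\vp$ from elliptic regularity. By \eqref{s1}, $\norm\vp_{H^2}+\norm{\xi\nabla\vp}\le C_R\Lambda^{1/2}$. Thus \eqref{GN} gives $\norm{\nabla\vp}_4\le C_R\Lambda^{1/4}$ and $\norm{\nabla\vp}_{12}\le C_R\Lambda^{1/2}$. By interpolation,
\[
\norm{\nabla\vp}_{10/3}\le\norm{\nabla\vp}^{1/5}\norm{\nabla\vp}_4^{4/5}\le C_R\Lambda^{1/5},\qquad
\norm{\nabla\vp}_6\le\norm{\nabla\vp}_4^{1/2}\norm{\nabla\vp}_{12}^{1/2}\le C_R\Lambda^{3/8}.
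\]
For $\bPhi\in\bH^1$ we have
\[
-(\Delta\vp\nabla\vp,\bPhi)=\intO\Big(\nabla\vp\otimes\nabla\vp:\nabla\bPhi-\tfrac12|\nabla\vp|^2\dv\bPhi\Big)+\tfrac12\intS|\nabla\vp|^2\,\bPhi\cdot\bn .
\]
The $W^{1,1}$ trace inequality gives
\[
\intS|\nabla\vp|^{8/3}\le C\norm{\nabla\vp}_{10/3}^{5/3}\norm\vp_{H^2}\le C_R\Lambda^{5/6}.
\]
So $|\nabla\vp|^2$ is bounded by $C_R\Lambda^{5/8}$ in $L^{4/3}(\Sigma)$, and by $C_R\Lambda^{1/2}$ in $L^2$. Hence $\norm{\omega\nabla\vp}_{(\bH^1)^*}\le C_R\Lambda^{5/8}$, and the second bound in \eqref{flow} follows from Lemma~\ref{lem:Brink}(i).

As in \cite[Sec.~6]{EL}, we now replace $\bPhi$ by $\bPhi/\eta$ in \eqref{Brink}, where $\eta=\eta(\vp)$. This shows that $(\bv,\pi/\eta)$ solves \eqref{Brink} with unit viscosity and force
\begin{equation}\label{ftilde}
\tilde\bff=\eta^{-1}\omega\nabla\vp+\nu(1-\eta^{-1})\bv-(2\eta\bD\bv-\pi\mathbf I)\nabla(\eta^{-1}).
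\end{equation}
We have $\norm{\Gamma_\bv}_{H^1}\le C_R$ and
\[
\norm{\tilde\bff}_{3/2}\le C\norm\omega_6\norm{\nabla\vp}+C(\norm\bv_{\bH^1}+\norm\pi)(1+\norm{\nabla\vp}_6)\le C_R\Lambda .
\]
Lemma~\ref{lem:Brink}(ii) and the embedding $\bW^{2,3/2}\subset\bW^{1,3}$ complete the proof of \eqref{flow}.

For \eqref{vdiff} put $\hp=\vp_1-\vp_2$ and $\Lambda=\Lambda_1+\Lambda_2$. By truncation, or by \eqref{obst}, we have $\psi(\vp_i)\in H^1$ and $\omega_i\nabla\vp_i=\nabla\psi(\vp_i)-\Delta\vp_i\nabla\vp_i$. Write $\hat\psi=\psi(\vp_1)-\psi(\vp_2)$. The difference of the flows solves \eqref{Brink} with viscosity $\eta(\vp_1)$, with $\norm g\le C\norm\hp$, and with
\begin{align*}
\langle\bff,\bPhi\rangle={}&\big(\nabla\hp,\nabla(\nabla\vp_1\cdot\bPhi)\big)-(\Delta\vp_2\nabla\hp,\bPhi)-\intO2(\eta(\vp_1)-\eta(\vp_2))\bD\bv_2:\bD\bPhi\\
&-(\hat\psi,\dv\bPhi)+\intS\hat\psi\,\bPhi\cdot\bn .
\end{align*}
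The first line is bounded by
\[
C\big(\norm{\vp_1}_{W^{2,6}}+\norm{\Delta\vp_2}_3+\norm{\bD\bv_2}_3\big)\norm\hp_{H^1}\norm\bPhi_{\bH^1}.
\]
For the second line we use $|\hat\psi|\le\tilde F|\hp|$ in $\Omega$ and on $\Sigma$. Here $\tilde F=1$ for $\psi_{\rm do}$, and $\tilde F=\Theta+1+F_1+F_2$ for $\psi_{\log}$, by Lemma~\ref{lem:major}. Since $H^1$ embeds into $L^4$ and $L^4(\Sigma)$, that line is bounded by $C\norm{\tilde F}_{H^1}\norm\hp_{H^1}\norm\bPhi_{\bH^1}$. Thus $\norm\bff_{(\bH^1)^*}\le C_R\Lambda\norm\hp_{H^1}$, and \eqref{vdiff} follows.
\end{proof}

\subsection{A mass correction that preserves monotonicity}
\begin{lem}\label{lem:key}
Let $\vp_i\in\KK$ and $\xi_i\in L^2$ satisfy $\xi_i\in\beta(\vp_i)$ a.e., for $i=1,2$. Put $q=1-\vp_1\vp_2$ and suppose that $a:=q_\Omega>0$. Define
\[
k=\frac{(\vp_1-\vp_2)_\Omega}a,\qquad u=\vp_1-\vp_2-kq .
\]
Then $|k|\le1$, $u_\Omega=0$ and $(\xi_1-\xi_2,u)\ge0$.
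\end{lem}
\begin{proof}
Clearly $u_\Omega=0$. The identities $q\mp(\vp_1-\vp_2)=(1\mp\vp_1)(1\pm\vp_2)$ give $|\vp_1-\vp_2|\le q$, and so $|k|\le1$.

Consider $\psi_{\rm do}$. Where $\vp_1=\pm1$ we have $u=(\pm1-k)q$, so $\xi_1u\ge0$ a.e. Where $\vp_2=\pm1$ we have $u=(\mp1-k)q$, so $\xi_2u\le0$ a.e.

For $\psi_{\log}$ we have $|\vp_i|<1$ a.e., hence $q>0$ a.e.\ and $|k|<1$. Since $\vp_i=\tanh(\xi_i/\theta)$, the addition formula gives
\[
u=q\Big(\tanh\frac{\xi_1-\xi_2}\theta-k\Big).
\]
Therefore $(\xi_1-\xi_2-\theta\artanh k)\,u\ge0$ a.e. We integrate and use $u_\Omega=0$.
\end{proof}

Now take two weak solutions with $\norm{\vp_i(t)}_{H^1}\le R$, on a compact time interval where $a>0$. We denote their differences by hats and use $q,a,k,u$ as in Lemma~\ref{lem:key}. Let $z\in H^2_n$ solve $-\Delta z=u$ with $z_\Omega=0$, and set $\norm u_*=\norm{\nabla z}$. On functions of mean zero this norm is equivalent to that of $(H^1)^*$, and $\norm u^2\le\norm u_*\norm{\nabla u}$. We write $M=M_1+M_2$, $\Lambda=\Lambda_1+\Lambda_2$ and
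\begin{gather*}
\ell=\norm{\nabla\vp_1}+\norm{\nabla\vp_2},\qquad A=1+\ell\Lambda,\qquad P=M+\ell\Lambda,\\
Q=\norm q_{H^1},\qquad U=(\norm{\nabla u}^2+Q^2k^2)^{1/2}.
\end{gather*}
The factors $a$, $\ell$ and $Q$ are tracked only for the sake of the data $\vp_0\equiv\pm1$.

\begin{lem}\label{lem:diff}
For a.e.\ $t$ we have $|a'|\le C_RP$, $|(ak)'|\le C_RAU$ and
\begin{equation}\label{U}
\ddt\norm u_*^2+\frac14U^2\le C_R\Big(a^{-1/3}A^2\norm u_*^2+a^{-1/6}P|k|\norm u_*+(Q^2+\ell^2P^2)k^2\Big).
\end{equation}
\end{lem}
\begin{proof}
The difference satisfies $\partial_t\hp-\Delta\hat\mu=g$ in the sense of \eqref{CH1}, with
\[
g=S(\vp_1,\sigma_1)-S(\vp_2,\sigma_2)-\hat\bv\cdot\nabla\vp_1-\bv_2\cdot\nabla\hp,
\]
where $\sigma_i$ stands for $\sigma_{\vp_i}$. We have $\norm\hp_{H^1}\le CU$, and Lemma~\ref{lem:Brink}(i) gives $\norm{\bv_i}_{\bH^1}\le CA$. Hence \eqref{vdiff} and Lemma~\ref{lem:nut} yield
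\begin{equation}\label{g}
\norm g_{6/5}\le C_RAU .
\end{equation}
This bounds $(ak)'=\hp_\Omega'=g_\Omega$.

By \eqref{CH1} and \eqref{flow}, $\norm{\partial_t\vp_i}_{(H^1)^*}\le C_RP$. For $\zeta\in H^2$ the product rule gives $\langle\partial_tq,\zeta\rangle=-\langle\partial_t\vp_1,\vp_2\zeta\rangle-\langle\partial_t\vp_2,\vp_1\zeta\rangle$, so that
\begin{equation}\label{qt}
|\langle\partial_tq,\zeta\rangle|\le C_RP(\norm\zeta_{H^1}+\ell\norm\zeta_\infty).
\end{equation}
In particular $|a'|\le C_RP$. Thus $k$ is of class $H^1$ in time, and $u\in L^2(L^2)\cap H^1((H^2)^*)$. Mollification in time then shows that $\norm u_*^2$ is absolutely continuous with derivative $2\langle\partial_tu,z\rangle$. Therefore
\begin{equation}\label{id}
\frac12\ddt\norm u_*^2+(\hat\mu,u)=(g,z)-k'(q,z)-k\langle\partial_tq,z\rangle .
\end{equation}
By \eqref{CH2}, Lemma~\ref{lem:key} and $\hp=u+kq$,
\[
(\hat\mu,u)\ge(\nabla\hp,\nabla u)-(\Theta\hp+\chi\hat\sigma,u)\ge\tfrac14U^2-C\norm u_*^2-CQ^2k^2 .
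\]
On the right-hand side of \eqref{id} we use \eqref{g}, \eqref{qt} and
\[
ak'=g_\Omega-ka',\quad \norm q_{6/5}\le Ca^{5/6},\quad a\le2,\quad \norm z_{H^1}\le C\norm u_*,\quad \norm z_\infty\le CU .
\]
They bound it by $C_Ra^{-1/6}(AU+P|k|)\norm u_*+C_R\ell P|k|U$. Young's inequality gives \eqref{U}.
\end{proof}

\subsection{Uniqueness and continuous dependence}\label{sec:uniq}
\begin{prop}\label{prop:stab}
Let two weak solutions on $[0,T]$ satisfy $\vp_1(t)\in\KK_R$ and $\norm{\vp_2(t)}_{H^1}\le R$ for all $t$. Then
\[
\sup_{[0,T]}\norm\hp_{(H^1)^*}^2+\int_0^T\norm\hp_{H^1}^2\le C_R\exp\Big(C_R\int_0^T\Lambda^2\Big)\norm{\hp(0)}_{(H^1)^*}^2 .
\]
\end{prop}
\begin{proof}
An $H^1$-function on $\Omega$ with values in $\{-1,1\}$ is constant, and $\KK_R$ is compact in $L^1$. Hence $a\ge(1-|\vp_1|)_\Omega\ge1/C_R$. Consequently $Y=\norm u_*^2+k^2$ is comparable to $\norm\hp_{(H^1)^*}^2$. Moreover $\ell+Q\le C_R$ and $A+P\le C_R\Lambda$. Lemma~\ref{lem:diff} gives $|k'|\le C_R\Lambda(U+|k|)$, and then
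\[
Y'+\tfrac18U^2\le C_R\Lambda^2Y .
\]
The claim follows from Gronwall's lemma.
\end{proof}

\begin{rem}
The flow and the source enter the difference equation only through \eqref{g}. The same proof therefore gives uniqueness for the inpainting equation $\partial_t\vp=\Delta\mu+m(x)(I(x)-\vp)$ of \cite{BCFG,GLS}, with $m,I\in L^\infty$, as long as $|\vp_\Omega|<1$. This holds for either potential and for $d=2,3$.
\end{rem}

Under (B), \eqref{F}, \eqref{G} and \eqref{s1} show that a solution starting in $\KK_R$ stays on $[0,T]$ in some $\KK_{R'}$, with $R'+\int_0^T\Lambda^2\le C_{R,T}$. So Proposition~\ref{prop:stab} gives \eqref{cd}, and $\vp$ is unique when $\vp_0\not\equiv\pm1$.

\paragraph{Pure phase initial data.} Let both solutions start from $\vp_0\equiv\kappa\in\{-1,1\}$. For small $t$, Lemma~\ref{lem:pure} gives $\norm{w_i}_1\le Ct$ and $\norm{w_i}_{H^1}\le Ct^{1/3}$. Hence $\norm{w_1}^2\le\norm{w_1}_1^{4/5}\norm{w_1}_6^{6/5}\le Ct^{6/5}$, and for small $t$
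\[
a\ge\tfrac12(1-\vp_1^2)_\Omega=\delta_1-\tfrac12(w_1^2)_\Omega\ge t/C .
\]
Since $q=w_1+w_2-w_1w_2$, and $\Lambda\le Ct^{-1/6}M$ by \eqref{s1}, we also have
\[
\ell+Q\le Ct^{1/3},\qquad A\le1+Ct^{1/6}M,\qquad P\le CM,\qquad\int_0^tA^2\le Ct .
\]
Define $Z(t)\ge0$ by $Z(t)^2=\sup_{(0,t]}\norm u_*^2+\int_0^tU^2$. It is finite because $|k|\le1$. Also $\norm{u(t)}_*\to0$ as $t\downarrow0$, because $|u|\le2q$. Integrating the bound on $(ak)'$ from $0$ gives
\[
|k(t)|\le\frac Ct\int_0^tAU\le Ct^{-1/2}Z(t).
\]
The right-hand side of \eqref{U} is therefore at most
\[
C\big(t^{-1/3}M^2+t^{-2/3}M\big)Z^2\le C\big(t^{-5/6}+t^{-1/2}M^2\big)Z^2=:\rho Z^2 ,
\]
and $\rho$ is integrable by Lemma~\ref{lem:pure}. Integrating \eqref{U} yields $Z(t)^2\le CZ(t)^2\int_0^t\rho$. So $Z=0$, $k=0$ and $\vp_1=\vp_2$ for small $t$. Since $\delta>0$ for $t>0$, the previous case applies from then on.

\paragraph{The other unknowns.} The function $\vp$ determines $\sigma$ and the force $\nabla\psi(\vp)-\Delta\vp\nabla\vp$, hence also $\bv$ and $p$. Then \eqref{CH1} determines $\nabla\mu$. Finally, \eqref{CH2} determines $\mu$ on the set $\{|\vp|<1\}$, which has positive measure whenever $\delta>0$. This completes the proof of Theorem~\ref{thm:wp}.\qed

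\section{Proof of Theorem \ref{thm:max} -- General source terms}\label{sec:max}
We take the solution on $[0,T_*)$ from Section~\ref{sec:ex}. Neither its construction, nor \eqref{alt}, nor Proposition~\ref{prop:stab} used (B). On each compact subinterval the solution stays in some $\KK_R$. So (i) follows from Proposition~\ref{prop:stab} and the last paragraph of Section~\ref{sec:uniq}.

\paragraph{Behaviour at the maximal time.} Let $T_*<\infty$. By \eqref{F}, $\vp$ is bounded in $H^1$ and $M\in L^2(0,T_*)$. By \eqref{D}, $|\vp_\Omega'|=|\delta'|$ is integrable, so $\vp_\Omega$ has a limit at $T_*$. By \eqref{alt} this limit is some $\kappa\in\{-1,1\}$, and therefore $\vp\to\kappa$ in $L^1$.

Suppose that $\alpha_\kappa>0$ or that $\kappa$ is neutral. Then near $T_*$
\[
\delta'\ge-C\delta M^2 .
\]
In the first case this follows from \eqref{D}, and in the second from \eqref{mass}, \eqref{Slip} and \eqref{s2}. As $M^2$ is integrable, $\delta$ cannot tend to zero. This contradiction proves (ii).

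\paragraph{Finite-time breakdown.} Let $\alpha_\kappa<0$ and $\kappa(\vp_0)_\Omega>0$. As long as $\kappa\vp_\Omega>0$, \eqref{D} gives
\begin{equation}\label{down}
\delta'\le-\tfrac12|\alpha_\kappa|+C\delta M^2 .
\end{equation}
For such times $t<\min(T_*,1)$, Gronwall's lemma and \eqref{F} yield $\delta(t)\le C_R\delta(0)-\frac12|\alpha_\kappa|t$. Suppose that $C_R\delta(0)<\min(1,\frac12|\alpha_\kappa|)$. Then $\delta$ stays below $1$, so $\vp_\Omega$ does not change sign. Since $\delta>0$ on $[0,T_*)$, we obtain $T_*\le2C_R\delta(0)/|\alpha_\kappa|<1$.

A weak solution on $[0,T]$ with $T>T_*$ would satisfy $\vp(T_*)\equiv\kappa$, by (i) and (ii). Applying \eqref{down} from time $T_*$ would then give $\delta<0$ just after $T_*$, which is impossible. This proves (iii).\qed

\section{Proof of Theorem \ref{thm:reg} -- Strong solutions and the attractor}\label{sec:reg}
\subsection{Regularity}\label{sec:smooth}
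After a shift in time we may assume that $\vp(t)\in\KK_R$ on $[0,T]$. In this subsection constants may depend on $R$, $T$ and $\tau$. By \eqref{s1}, \eqref{F} and \eqref{CH1}, we have $\Lambda\le CM$ and
\[
\int_0^T\Lambda^2+\norm{\partial_t\vp}_{(H^1)^*}^2\le C .
\]
The system is autonomous, so Proposition~\ref{prop:stab} applies to $\vp$ and $\vp(\cdot+\eps)$. For $0<\eps<T-\tau$ and every $s\in(0,\tau)$, the difference quotient $\vp^\eps=(\vp(\cdot+\eps)-\vp)/\eps$ therefore satisfies
\[
\sup_{[\tau,T-\eps]}\norm{\vp^\eps}_{(H^1)^*}^2+\int_\tau^{T-\eps}\norm{\vp^\eps}_{H^1}^2\le C\norm{\vp^\eps(s)}_{(H^1)^*}^2 .
\]
Averaging over $s$ and letting $\eps\to0$ gives the bounds on $\partial_t\vp$ in \eqref{reg}.

Testing \eqref{CH1} with $\mu-\mu_\Omega$ and using \eqref{flow}, we find a.e.\ on $(\tau,T)$
\[
\Lambda\le CM\le C\big(1+\norm{\partial_t\vp}_{(H^1)^*}+\norm\bv_{\bH^1}\big)\le C\Lambda^{5/8}.
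\]
So $\Lambda$ is bounded. By \eqref{flow}, so are $\norm\xi_6$, $\norm\vp_{W^{2,6}}$ and $\norm{\nabla\vp}_\infty$. Hence $\Gamma_\bv$ is bounded in $W^{1,6}$, and the force $\tilde\bff$ of \eqref{ftilde} is bounded in $\mathbf L^2$. Lemma~\ref{lem:Brink}(ii) with $r=2$ now bounds $\nabla\bv$ and $\pi$, and thus $\tilde\bff$, in $L^6$. Applying it with $r=6$ gives the bounds on $\bv$ and on $p=\pi+\lambda(\vp)\Gamma_\bv$. Finally, $\mu$ solves the Neumann problem for $-\Delta\mu=S-\bv\cdot\nabla\vp-\partial_t\vp\in L^2(\tau,T;H^1)$, so $\mu$ is bounded in $L^2(\tau,T;H^3)$.

\subsection{Uniform estimates and the attractor}
Assume (B). Choose a constant $C_2$ such that $y=E+G(\vp_\Omega)+C_2\ge1$ for all solutions. By \eqref{s1}, $y\le CM$. So \eqref{Estar} gives $y'+y^2/C\le C$ on $(0,\infty)$, and hence
\[
y(t)\le C(1+1/t)
\]
for every initial datum. Now apply \eqref{F} and \eqref{G} on $[t-\tau/4,t]$. They show that $\vp(t)\in\KK_R$ for all $t\ge\tau/2$, with $R$ depending only on $\tau$. For $t\ge\tau$, the uniform bounds follow by applying Section~\ref{sec:smooth} on $[t-\tau/2,t+1]$.

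Let $\mathfrak B$ be the $H^1$-closure of $\bigcup_{t\ge1}\mathcal T(t)\KK$. It is bounded in $W^{2,6}$ and contained in some $\KK_R$. Hence it is compact in $H^1$, and on it the topologies of $H^1$ and $(H^1)^*$ coincide. By \eqref{cd}, each $\mathcal T(t)$ maps $\mathfrak B$ continuously into itself. The sets $\mathcal T(t)\mathfrak B$ are therefore nonempty, compact and decreasing in $t$. Their intersection $\mathfrak A$ is compact and invariant, and it attracts $\mathfrak B$. Since $\mathcal T(1)\KK\subset\mathfrak B$, it attracts all of $\KK$.\qed

\end{document}
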